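# MULTISCALE INFERENCE ABOUT A DENSITY WHEN NO SINGLE FEATURE IS SIGNIFICANT

Claude

*Autonomous unpublished manuscript*

We determine how much data are needed to establish that a density is not monotone, or has more than a given number of modes, when the evidence is spread over many weak features. A multiple test with guaranteed finite-sample level attains the exact detection boundary, which solves an obstacle problem in the complex plane. The same approach gives the minimax rate for testing monotonicity, unimodality and $k$-modality in $L_p$, including its logarithmic factor.

*AMS subject classifications.* 62G07, 62G10, 62G15, 62G20, 31A05.

*Key words and phrases.* Composite null hypothesis, detection boundary, modes, multiple test, obstacle problem, order statistics.

## 1. Introduction

Whether a density is monotone or unimodal, and how many modes it has, are classical questions; see Silverman (1981), Hartigan and Hartigan (1985), Donoho (1988) and Chaudhuri and Marron (1999). Dümbgen and Walther (2008), building on Dümbgen and Spokoiny (2001), scan all intervals between observations and obtain simultaneous confidence statements about increases and decreases for every density and sample size. Later versions include Rufibach and Walther (2010) and Schmidt-Hieber, Munk and Dümbgen (2013). These procedures examine one interval at a time, and their optimality concerns features that are individually significant. They leave open what can be inferred from many features none of which is significant.

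For Gaussian means and a point null hypothesis, this question was answered by Ingster (1997) and Donoho and Jin (2004), and for signals on blocks by Kou and Walther (2022). A qualitative hypothesis, however, is a system of inequalities, and those that hold strictly can mask those that fail [cf. Zhao, Small and Su (2019)]. Juditsky and Nemirovski (2002) showed that testing monotonicity in $L_p$-distance is therefore as hard as estimating the function, up to a logarithmic factor that they left undetermined. See Blanchard, Carpentier and Gutzeit (2018) for the Gaussian orthant.

We solve both problems. Describe an increase by its probability mass $\delta$ and its strength $x$, where $x=1$ is the detection threshold of Dümbgen and Walther. We show that a collection of increases is detectable essentially if, and only if,

$$\sum_i \delta_i^{\,1-G(x_i)}$$

is large. Here $G$ is a universal function that depends neither on the sample size nor on the scales involved. It agrees with the classical boundary of Ingster, Donoho and Jin for very sparse signals and differs from it otherwise.

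Section 2 introduces unbiased estimators for transforms of local trends. In Section 3, we define $G$ and construct a multiple test from it. Section 4 contains the detection boundary and its consequences for modes. In Section 5, we find the minimax rate in $L_p$. Section 6 treats one-sided hypotheses about Gaussian means, where we also show that all monotone tests are suboptimal. The proofs are in Section 7.

The use of polynomial approximation and matching priors goes back to Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011); see also Han, Jiao and Mukherjee (2020) and Kania, Manole, Wasserman and Balakrishnan (2025). Polyanskiy and Wu (2019) combine convex duality with complex analysis. The closest result is that of Carpentier, Delattre, Roquain and Verzelen (2021). Using Chebyshev polynomials, they show that the smallest of $N$ Gaussian means, if attained $K\le N/2$ times, can be estimated at the rate $\log^2(N/K)/\log^{3/2}N$. This is the order of magnitude of our critical strength. It does not identify the boundary, because an unspecified constant in the strength amounts to an unspecified power of $N$ in the number of features.

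Throughout, $X_{(1)}<\dots<X_{(n)}$ are the order statistics of a sample with distribution $F$ and density $f$, and $\mathcal I_{jk}:=(X_{(j)},X_{(k)})$. We say that $f$ *has an increase* on an interval if no version of $f$ is nonincreasing there; decreases are defined analogously. With $\beta(u):=2u-1$, the *marks* of $\mathcal I_{jk}$ are the numbers

$$\beta\Bigl(\frac{X_{(i)}-X_{(j)}}{X_{(k)}-X_{(j)}}\Bigr),\qquad j<i<k,$$

and $T_{jk}$ is their sum. Dümbgen and Walther (2008) define $\mathcal D_o^\pm(\alpha)$ as the family of all $\mathcal I_{jk}$ with $k-j>1$ and

$$\pm T_{jk}>\sqrt{\frac{k-j-1}{3}}\Bigl(\sqrt{2\log\frac{e(n-1)}{k-j}}+\kappa_n(\alpha)\Bigr),\tag{1.1}$$

for certain constants $\kappa_n(\alpha)=O(1)$. They prove that, with probability at least $1-\alpha$, $f$ has an increase on each interval in $\mathcal D_o^+(\alpha)$ and a decrease on each interval in $\mathcal D_o^-(\alpha)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

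## 2. Local trends and unbiased estimation of their transforms

Consider a block $B=\mathcal I_{jk}$ and condition on its endpoints. In random order, its marks are independent and identically distributed. Let $F_B$ be the conditional distribution function on $B$, rescaled to $[0,1]$. Integration by parts shows that the mean $\mu$ and second moment $v$ of a mark satisfy

$$\mu=2\int_0^1(u-F_B(u))\,du,\qquad v-\frac13=4\int_0^1\beta(u)(u-F_B(u))\,du.\tag{2.1}$$

Thus $\mu\le0$ if $f$ is nonincreasing on $B$, while $v\le 1/3+2\mu$ if $f$ is nondecreasing on $B$.

To pool evidence across blocks, we want to add up transforms of the trends $\mu$. A good transform stays between 0 and 1 for all negative trends, so that these can neither mask nor mimic an increase, and grows as fast as possible for positive trends. The next result allows us to estimate such transforms without bias.

Call an entire function $g$ *admissible* if it is real on $\mathbb R$ and $|g(z)|\le Ce^{a|z|^2}$ for some $a<1/2$. Let $Z$ be a complex Gaussian variable with density $\pi^{-1}e^{-|z|^2}$.

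**PROPOSITION 2.1.** *Let $\xi_1,\dots,\xi_Y$ be the points of a Poisson process on $\mathbb R$ with finite intensity measure $\Lambda$, where $\int t^2\,\Lambda(dt)\le1$, and put $\theta:=\int t\,\Lambda(dt)$. For admissible $g$, define*

$$\hat g:=\sum_{k=0}^Y g^{(k)}(0)\sum_{i_1<\dots<i_k}\xi_{i_1}\cdots\xi_{i_k}.$$

*Then $\mathbb E\hat g=g(\theta)$ and $\mathbb E\hat g^2\le\mathbb E|g(\theta+Z)|^2$.*

The variance is thus governed by the size of $g$ off the real axis. Second moments suffice for simultaneous inference. For at most $N$ independent variables with variances at most $V$, Kolmogorov's inequality shows that, with probability at least $1-\alpha$,

$$\text{every sum of consecutive variables is within }2\sqrt{NV/\alpha}\text{ of its mean.}\tag{2.2}$$

## 3. Choosing the transform and combining the blocks

Write $z=x+iy$, and let $d(z)$ be the distance from $z$ to $\mathbb R_-:=(-\infty,0]$. Let $\mathcal U$ be the class of subharmonic functions $u$ on $\mathbb C$ such that

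$$u\le0\ \text{ on }\mathbb R_-\qquad\text{and}\qquad u\le\tfrac12+d^2\ \text{ on }\mathbb C.$$

Think of $u$ as a rescaled version of $\log|g|$. The first constraint bounds the mean of $\hat g$ under the null hypothesis, and the second bounds its variance. Define

$$G(z):=\begin{cases}\sup_{u\in\mathcal U}u(z),& x\le 1/2,\\ 1-(1-x)_+^2+y^2,& x\ge1/2.\end{cases}$$

We also put $\Psi:=\frac12+d^2$ for $x\le1/2$ and $\Psi:=G$ for $x\ge1/2$.

**PROPOSITION 3.1.** *The two definitions of $G$ agree at $x=1/2$, and the following hold.*

(i) *$G$ is subharmonic, $0\le G\le\Psi$, and $G\le3\sqrt d$ wherever $d\le1$.*

(ii) *On $[0,1]$, $G$ is continuous and strictly increasing, with $\sqrt x\le G(x)\le3\sqrt x$ and $G(tx)\ge t^2G(x)$ for $0\le t\le1$.*

(iii) *$G(x)=\frac12+x^2$ on $[6^{-1/2},\frac12]$, and $G(x)>2x-x^2$ on $(0,\frac12)$.*

We have no closed form for $G$ on $(0,6^{-1/2})$. The next result shows that the growth described by $G$ can be realized by a transform.

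**PROPOSITION 3.2.** *For $0<\epsilon<1/2$ there is a constant $C_\epsilon$ such that for every $L\ge1$ there is an admissible $g=g_{\epsilon,L}$ with the following properties, where $\theta=x\sqrt{2L}$ is real:*

(i) *$0\le g(\theta)\le1$ for $x\le0$;*

(ii) *$g(\theta)\ge C_\epsilon^{-1}e^{(1-\epsilon)LG(x)}$ for $x\ge0$;*

(iii) *$\mathbb E|g(\theta+Z)|^2\le C_\epsilon e^{(1-\epsilon/2)L}(1+g(\theta))$ for $x\le2$.*

We now define the multiple test. For $\epsilon\in\{2^{-6},2^{-7},\dots\}$ and integers $l\ge1$, let

$$m:=\lfloor n(1-\epsilon)^l\rfloor,\qquad m_o:=\lceil\epsilon m\rceil,\qquad \lambda:=(1-3\epsilon)m,$$

$$N:=n/m,\qquad L:=\log(eN),\qquad\alpha':=\epsilon^2\alpha/l^2.$$

The pair $(\epsilon,l)$ is used only if $m\ge2$ and a Poisson($\lambda$) variable exceeds $m-1-m_o$ with probability at most $\alpha'/N$. This leaves finitely many pairs. Put

$$g:=g_{\epsilon,L},\qquad V:=\sup_{\theta\le0}\mathbb E|g(\theta+Z)|^2,\qquad t:=\sqrt{\log(2N/\alpha')/(2m_o)}.$$

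For each $j\in\{1,1+m_o,1+2m_o,\dots\}$ with $j\le m$, the blocks $\mathcal I_{j,j+m},\mathcal I_{j+m,j+2m},\dots$ form a *grid*. On each grid, proceed as follows.

1. Put the marks of each block in random order. Let $\hat v$ be the mean square of the first $m_o$ marks, and let $\tau:=(\lambda\max(\hat v+t,1/3))^{1/2}$.
2. For each block, draw $Y\sim\text{Poisson}(\lambda)$, divide the next $Y$ marks by $\tau$ and compute $\hat g$ from them. Set $\hat g:=0$ if there are too few marks.
3. If the sum of $\hat g$ over a run of consecutive blocks exceeds $N+2\sqrt{NV/\alpha'}$, report the open interval spanned by the run.

Let $\mathcal D^+(\alpha)$ consist of all reported intervals together with $\mathcal D_o^+(\alpha/2)$. Define $\mathcal D^-(\alpha)$ in the same way, with the signs of the marks reversed.

**THEOREM 3.1.** *For every $n$ and every density $f$, with probability at least $1-\alpha$, $f$ has an increase on each interval in $\mathcal D^+(\alpha)$ and a decrease on each interval in $\mathcal D^-(\alpha)$.*

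In particular, alternating sequences of disjoint intervals from the two families give a lower confidence bound for the number of modes. The procedure is designed to exhibit what is attainable, and its constants are not tuned for moderate samples.

## 4. Power considerations

As in Dümbgen and Walther (2008), we measure an increase on a bounded open interval $I$ by

$$H(f,I):=\frac{|I|^2}{\sqrt{F(I)}}\ \inf_{a,b\in I,\ a<b}\frac{f(b)-f(a)}{b-a}.$$

A *configuration* is a finite list $\mathcal C=(\delta_i,x_i)_{i=1}^K$ of positive numbers with $\sum_i\delta_i\le1$. Let $L_i:=\log(1/\delta_i)$. The class $\mathcal F(\mathcal C)$ consists of all densities for which there are disjoint intervals $I_1,\dots,I_K$ with

$$F(I_i)=\delta_i\qquad\text{and}\qquad H(f,I_i)\ge x_i\sqrt{24L_i/n}.$$

Nothing else is assumed about $f$. Let $\bar G(x):=\max(G(x),x)$, which equals $G$ on $[0,1]$, and define

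$$W(\mathcal C,\epsilon):=\sum_{i=1}^K\delta_i^{\,1-(1+\epsilon)\bar G(x_i)}.$$

**THEOREM 4.1.** *Fix $\epsilon_o\in(0,1)$, and let $\mathcal C_n$ be configurations with $\max_i\delta_i\to0$ and $\min_i\delta_i\ge(\log n)^4/n$.*

(a) *Suppose that $W(\mathcal C_n,-\epsilon_o)\to\infty$ and that one of the following holds:*

&nbsp;&nbsp;&nbsp;(i) *$\max_i\delta_i\le2\min_i\delta_i$;*

&nbsp;&nbsp;&nbsp;(ii) *$x_i\ge L_i^{-a}$ for all $i$ and some fixed $a<2$.*

*Then, uniformly over $f\in\mathcal F(\mathcal C_n)$, with probability tending to one, $\mathcal D^+(\alpha)$ contains an interval within the convex hull of $I_1,\dots,I_K$.*

(b) *Suppose that $W(\mathcal C_n,\epsilon_o)\to0$. If $\phi_n$ is any test with level $\alpha$ for all nonincreasing densities on $(0,\infty)$, then*

$$\inf_{f\in\mathcal F(\mathcal C_n)}\mathbb E_f\phi_n\le\alpha+o(1).$$

For $K=1$, this is the threshold $x=1$ of Dümbgen and Walther. In general, the procedure adapts to the number, positions, scales and strengths of the increases. Part (a) does not cover evidence that is both spread over unboundedly many scales and as weak as $x_i=L_i^{-2+o(1)}$.

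**EXAMPLE 1.** Let there be $K$ increases with common mass $\delta$ and strength $x$, where $K\delta=\delta^\gamma\to0$. Both $\gamma$ and $x$ may depend on $n$. Detection is possible if $\liminf\bar G(x)/\gamma>1$ and impossible if $\limsup\bar G(x)/\gamma<1$. The boundary is therefore

$$\sqrt n\,H=G^{-1}(\gamma)\sqrt{24\log(1/\delta)}\ \asymp\ \frac{\log^2(1/(K\delta))}{\log^{3/2}(1/\delta)}.$$

When $K\delta$ tends to zero slowly, the required sample size is smaller than that for a single increase by a factor of nearly $\log^4(1/\delta)$. The signal-to-noise ratio of each increase then tends to zero.

**EXAMPLE 2.** Suppose that $K$ increases alternate with $K$ decreases, all with mass $\delta$ and strength $x$. Split these modes into $2k$ consecutive groups of nearly equal size. Apply Theorem 4.1(a) to the increases in the odd groups and to the decreases in the even groups. If $k\le K/2$ and

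$$(K/k)\,\delta^{\,1-(1-\epsilon_o)\bar G(x)}\to\infty,$$

then each group is detected with probability $1-o(1)$, uniformly, and the procedure certifies $(1-o_p(1))k$ modes. For fixed $k\ge2$, this is optimal. Indeed, in the proof of part (b), one can insert a steeply decreasing cell after each cell, under both hypotheses. Thus $G$ also gives the exact boundary for testing unimodality.

The proof of part (b) uses densities that drop by a factor of 3 between consecutive cells. A factor $1+O(\sqrt{L_i/(n\delta_i)})$ suffices. Hence, for $\min_i\delta_i\ge(\log n/n)^{1/3}$, the bound holds even among densities that are asymptotically uniform on their support. For smaller masses, the proof uses the absence of restrictions on the range of $f$.

## 5. Testing monotonicity and the number of modes in $L_p$

We now consider densities on $[0,1]$. Let $\mathcal M_q$ be the class of functions that are monotone on each of $q$ consecutive, possibly empty, intervals covering $[0,1]$, with alternating directions, the last being nonincreasing. Thus $\mathcal M_1$ expresses monotonicity, $\mathcal M_2$ unimodality and $\mathcal M_{2k}$ the presence of at most $k$ modes. Let $d_p(f,\mathcal M_q)$ be the $L_p$-distance from $f$ to this class.

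For $s\ge1$ and $M>1$, let $r:=\lceil s\rceil-1$. The Hölder class $\mathcal H=\mathcal H(s,M)$ consists of the densities with $|f^{(j)}|\le M$ for $0\le j\le r$ and $|f^{(r)}(a)-f^{(r)}(b)|\le M|a-b|^{s-r}$. Put

$$\rho_n:=\Bigl(\frac{\log n}{n}\Bigr)^{s/(2s+1)}\frac1{(\log n)^2}.$$

**THEOREM 5.1.** *Fix $s\ge1$, $M>1$, $q\ge1$, $1\le p<\infty$ and $\alpha\in(0,1)$. There are constants $0<c<C$ with the following properties.*

(a) *There are tests $\phi_n$ such that*

$$\inf\{\mathbb E_f\phi_n:\ f\in\mathcal H,\ d_p(f,\mathcal M_q)\ge C\rho_n\}\to1.$$

*For every $n$, they have level $\alpha$ on $\mathcal M_q\cap\mathcal H$. If $p\le2$, they have level $\alpha$ for all densities in $\mathcal M_q$.*

(b) *Any tests $\phi_n$ with level $\alpha$ on $\mathcal M_q\cap\mathcal H$ satisfy*

$$\inf\{\mathbb E_f\phi_n:\ f\in\mathcal H,\ d_p(f,\mathcal M_q)\ge c\rho_n\}\le\alpha+o(1).$$

The minimax rate of estimation is $n^{-s/(2s+1)}$. Testing is thus easier than estimation by exactly the factor $(\log n)^{(3s+2)/(2s+1)}$. For monotonicity, this closes the density version of the gap left by Juditsky and Nemirovski (2002), and it shows that the answer is the same for any fixed number of modes.

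## 6. One-sided hypotheses about Gaussian means

The function $G$ is not specific to densities. Let $X_i\sim\mathcal N(\theta_i,1)$, $1\le i\le N$, be independent, and consider the null hypothesis $\max_i\theta_i\le0$. The alternative is that at least $K=N^{1-\gamma}$ means are at least $x\sqrt{2\log N}$, the others being arbitrary. Here $\gamma,x\in(0,1]$ may depend on $N$, and $K/N\to0$.

**THEOREM 6.1.** (a) *If $\liminf G(x)/\gamma>1$, there are level $\alpha$ tests whose minimal power tends to one.*

(b) *If $\limsup G(x)/\gamma<1$, the minimal power of any level $\alpha$ test is at most $\alpha+o(1)$.*

(c) *For fixed $x$ and $\gamma>2x-x^2$, the conclusion of* (b) *holds for all level $\alpha$ tests that are nondecreasing in each $X_i$.*

For the point null hypothesis, the boundary is $\gamma=\frac12+x^2$ for $x\le\frac12$ and $\gamma=2x-x^2$ for $x\ge\frac12$ [Ingster (1997), Donoho and Jin (2004)]. By Proposition 3.1, this boundary persists for $\gamma\ge2/3$. It breaks down for $\gamma\le1/2$, where signals of vanishing size were detectable and now $x\ge\gamma^2/9$ is necessary. Moreover, monotone tests are suboptimal for every fixed $\gamma\in(0,3/4)$. This includes the Bonferroni, Fisher and one-sided higher criticism tests.

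## 7. Proofs

### 7.1. Proofs of Proposition 2.1 and Theorem 3.1

**PROOF OF PROPOSITION 2.1.** Let $\Pi(\zeta):=\prod_i(1+\zeta\xi_i)$ and $\sigma^2:=\int t^2\,\Lambda(dt)$. The exponential formula for Poisson processes gives $\mathbb E\Pi(\zeta)=e^{\zeta\theta}$ and

$$\mathbb E\,\Pi(\zeta)\Pi(\zeta')=e^{(\zeta+\zeta')\theta+\zeta\zeta'\sigma^2}=\mathbb E\,e^{\zeta(\theta+\sigma Z)+\zeta'(\theta+\sigma\bar Z)}.\tag{7.1}$$

If $g$ is a polynomial, then $\hat g=g(\partial_\zeta)\Pi(\zeta)|_{\zeta=0}$. Hence $\mathbb E\hat g=g(\theta)$ and

$$\mathbb E\hat g^2=\mathbb E|g(\theta+\sigma Z)|^2=\sum_k\sigma^{2k}g^{(k)}(\theta)^2/k!,$$

which is nondecreasing in $\sigma$.

For general $g$, Cauchy's estimates bound the Taylor polynomials $g_D$ by $Ce^{a'|z|^2}$, uniformly in $D$, for some $a'<1/2$. So $g_D(\theta+Z)\to g(\theta+Z)$ in $L^2$, and $(\hat g_D)$ is a Cauchy sequence in $L^2$. Its limit is $\hat g$, since $\hat g_D=\hat g$ for $D\ge Y$. □

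**PROOF OF THEOREM 3.1.** Fix a grid and condition on its endpoints. The blocks are then independent. Extend the marks of each block to an infinite i.i.d. sequence, so that step 2 never runs out of marks. This changes the statistics with probability at most $\alpha'$.

By Hoeffding's inequality, $|\hat v-v|\le t$ in all blocks, except with probability $\alpha'$. Condition on first-stage marks with this property. Proposition 2.1 now applies in each block, with

$$\theta=\lambda\mu/\tau,\qquad\sigma^2=\lambda v/\tau^2\le1.\tag{7.2}$$

In the blocks with $\mu\le0$, the statistic $\hat g$ has mean at most 1 and variance at most $V$. Applying (2.2) to these blocks shows that, except with probability $\alpha'$, no run consisting of such blocks is reported.

There are at most $1/\epsilon$ grids for each $(\epsilon,l)$, and there are two signs. The total error probability is at most $\alpha/2+\sum_{\epsilon,l}6\epsilon\alpha/l^2\le\alpha$. □

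### 7.2. Proofs of Propositions 3.1 and 3.2

We use standard facts about subharmonic functions; see Ransford (1995).

**PROOF OF PROPOSITION 3.1.** Let $u\in\mathcal U$ and $a\le0$. Consider the unit disc about $a$, slit along $(a-1,a]$, and the harmonic function

$$3\operatorname{Re}\sqrt{z-a}-\tfrac32\operatorname{Re}(z-a).$$

It is nonnegative on the slit and at least $3/2$ on the circle, so it dominates $u$. Choosing $a$ nearest to $z$ gives $u\le3\sqrt d$ for $d\le1$. Consequently the upper semicontinuous regularization of $G_o:=\sup_{\mathcal U}u$ belongs to $\mathcal U$, that is, $G_o\in\mathcal U$.

The class $\mathcal U$ contains $0$, $y^2$ and the harmonic function $u_o:=2x-x^2+y^2$. On the line $x=1/2$ we have $u_o=\frac12+d^2$, so $G_o=u_o$ there. For $x\ge1/2$, the function $G=u_o+(x-1)_+^2$ is subharmonic. At points of the line, $G$ is continuous and has the submean property, because $G\ge u_o$ everywhere, with equality on the line. This proves (i).

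For $w\in[6^{-1/2},1/2]$, put $a:=(1-2w^2)/\sqrt w$ and $b:=(3w^2-\frac12)/w$. Both are nonnegative. We have

$$a\operatorname{Re}\sqrt z+b\operatorname{Re}z\le a\sqrt d+bd\le\tfrac12+d^2,$$

because the middle expression is concave in $d$ and tangent to the last one at $d=w$. The left-hand side thus belongs to $\mathcal U$, and $G(w)=\frac12+w^2$. The choice $w=6^{-1/2}$ gives $G(x)\ge\frac23 6^{1/4}\sqrt x$ for $0\le x\le1/2$. Elementary comparisons now yield (iii) and $G(x)\ge\sqrt x$ on $[0,1]$.

For $0<t\le1$, the function $t^2G_o(\cdot/t)$ belongs to $\mathcal U$. Together with the formula for $x\ge1/2$, this shows that $G(x)/x^2$ is nonincreasing.

For $1\le t\le2$ and a small $c>0$, the function $(1+c(t-1))G_o(\cdot/t)$ also belongs to $\mathcal U$. To verify $(1+c(t-1))G_o\le\frac12+t^2d^2$, use $G_o\le1/4$ where $d\le1/144$, and $G_o\le\frac12+d^2$ elsewhere. So $G$ is strictly increasing on $[0,1]$, and continuity follows from the two monotonicity properties. □

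For Proposition 3.2 we need the following case of the extension theorem of Ohsawa and Takegoshi (1987). *There is a universal constant $C_o$ such that, for every subharmonic $\varphi$ on $\mathbb C$ with $\varphi(0)>-\infty$, some entire function $E$ satisfies $E(0)=1$ and*

$$\int|E|^2e^{-\varphi}(1+|z|^2)^{-2}\,dx\,dy\le C_oe^{-\varphi(0)}.$$

Its use for approximating $\varphi$ by Bergman kernels is due to Demailly (1992).

**PROOF OF PROPOSITION 3.2.** Constants may depend on $\epsilon$. Let $\varphi:=(1-\epsilon)LG$ and $\omega(z):=(1+L^4|z|^2)^2$. Let $\varphi^*(z)$ be the supremum of $\varphi$ over the disc of radius $L^{-2}$ about $z$. Take an orthonormal basis $(E_k)$ of the Hilbert space of entire functions with

$$\|E\|^2:=L^4\int|E|^2e^{-\varphi}\omega^{-1}\,dx\,dy<\infty,$$

and put $B(z):=\sum_k|E_k(z)|^2=\sup_{\|E\|\le1}|E(z)|^2$.

The submean inequality on the disc gives the first bound below. The second follows from the extension theorem in the variable $L^2(z-z_o)$, since $\omega(z-z_o)\le4\omega(z)\omega(z_o)$:

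$$B(z)\le3\omega(z)e^{\varphi^*(z)},\qquad B(z_o)\ge\frac{e^{\varphi(z_o)}}{4C_o\,\omega(z_o)}.$$

With $\kappa:=\epsilon/128$, define the entire functions

$$S(z):=\Bigl(\frac{\sinh(\kappa L\sqrt z)}{\kappa L\sqrt z}\Bigr)^8,\qquad h(z):=S(z)\sum_kE_k(z)\overline{E_k(\bar z)}.$$

On the real axis, $h=SB\ge0$. For $x\ge0$ we have $S(x)\ge(1+\kappa^2L^2x/6)^8\ge c\,\omega(x)$, whence

$$h(x)\ge c\,e^{\varphi(x)}.\tag{7.3}$$

Next, use $|\sinh\zeta/\zeta|\le2e^{|\operatorname{Re}\zeta|}/(1+|\zeta|)$, the bound $\operatorname{Re}\sqrt z\le\sqrt{d(z)}$, the symmetry $G(\bar z)=G(z)$ and the Cauchy–Schwarz inequality. They give

$$|h(z)|\le C\exp\bigl(\varphi^*(z)+8\kappa L\sqrt{d(z)}\bigr).\tag{7.4}$$

On $\mathbb R_-$, Proposition 3.1(i) gives $\varphi^*\le3$, so $h\le C_1$ there. Put $g(\theta):=h(\theta/\sqrt{2L})/C_1$. This proves (i) and (ii).

Now fix a real $x\le2$ and let $\rho:=|z-x|$. Note that $\Psi(z)=\Psi(\operatorname{Re}z)+(\operatorname{Im}z)^2$ and that $\Psi$ is 1-Lipschitz on $\mathbb R$. Hence

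$$\varphi^*(z)\le(1-\epsilon)L\Psi(z)+(2\rho+2)/L.$$

Since $d(z)\le2+\rho$, inequality (7.4) yields

$$|h(z)|\le C\exp\bigl((1-\epsilon)L\Psi(z)+\epsilon L(1+\rho^2)/4\bigr).\tag{7.5}$$

Taking $x=0$ shows that $g$ is admissible.

We claim that

$$2\Psi(z)-2\rho^2\le1+G(x).\tag{7.6}$$

The left-hand side equals $2\Psi(a)-2(a-x)^2$ with $a=\operatorname{Re}z$. For $x\le0$, it is at most 1. For $x\ge0$, it is nondecreasing in $a\le1/2$, and for $a\ge1/2$ it is at most $2-(1-x)_+^2\le1+G(x)$.

By (7.5) and (7.6),

$$\mathbb E\bigl|h(x+Z/\sqrt{2L})\bigr|^2=\frac{2L}\pi\int|h(z)|^2e^{-2L\rho^2}\le Ce^{(1-\epsilon/2)L}e^{\varphi(x)}.$$

Now (iii) follows from (7.3) and from $\varphi=0$ on $\mathbb R_-$. □

### 7.3. An auxiliary result on indistinguishable mixtures

Let $(Q_\theta)$ be one of the following families:

- $Q_\theta=\mathcal N(\theta,1)$. In this case put $\|b\|_\infty:=0$.
- $Q_\theta$ is the law of a Poisson process with intensity $(1+\theta b)\,d\Lambda$, where $\Lambda$ is a finite measure and $b$ is bounded, with $\int b\,d\Lambda=0$ and $\int b^2\,d\Lambda\le1$.

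Write $Q_\pi:=\int Q_\theta\,\pi(d\theta)$ and $\operatorname{Hel}^2(P,P'):=\int(\sqrt{dP}-\sqrt{dP'})^2$.

**LEMMA 7.1.** *For $\epsilon\in(0,1)$ there are constants $R\ge1$, $L_o$ and $c_o>0$ with the following property. Let $L\ge L_o$, $\|b\|_\infty\sqrt L\le c_o$, $x\in(0,1]$ and $w>0$, and suppose that*

$$\eta:=w\,e^{(1+\epsilon)LG(x)}\le1/12.$$

*Put $A:=R\sqrt{2L}$ and $\theta_1:=x\sqrt{2L}$. Then there are priors $\pi_0$ on $[-A,0]$ and $\pi_1$ on $[-A,0]\cup\{\theta_1\}$ such that $\pi_1\{\theta_1\}=w$ and*

$$\operatorname{Hel}^2(Q_{\pi_0},Q_{\pi_1})\le16\eta e^{-L}.$$

**PROOF.** Let $N:=e^L$, $\epsilon':=\epsilon/5$ and $R:=\epsilon'^{-1/2}$. Put $\vartheta:=(1-A\|b\|_\infty)^{-1}$, which is as close to 1 as we wish if $c_o$ is small. Let $\pi$ be the uniform distribution on the integers in $[-A,0]$.

The likelihood ratio $\ell_z=dQ_z/dQ_0$ equals $e^{zX-z^2/2}$ or $\prod_i(1+zb(U_i))$, where the $U_i$ are the Poisson points. It is entire in $z$. For real $|a|\le A$ and $1\le r\le2$, direct calculation gives

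$$\mathbb E_0\bigl(|\ell_z|^2/\ell_a\bigr)\le e^{\vartheta|z-a|^2},\qquad\mathbb E_0\ell_a^r\le e^{\vartheta r(r-1)a^2/2}.\tag{7.7}$$

In the Poisson case, the logarithms of the left-hand sides are $|z-a|^2\int b^2/(1+ab)\,d\Lambda$ and $\int((1+ab)^r-1)\,d\Lambda$.

*Step 1.* Let $\psi$ be a statistic and $g(z):=\mathbb E_0\psi\ell_z$. Suppose that

$$|\psi|\le N,\qquad\int\psi^2\,dQ_\pi\le N,\qquad|g|\le1\ \text{ on }[-A,0].\tag{7.8}$$

We show that $|g(\theta_1)|\le\Gamma:=e^{(1+\epsilon)LG(x)}$.

For each integer $a\in[-A,0]$ we have $\int\psi^2\,dQ_a\le(A+1)N$. If $x\ge1/2$, apply Hölder's inequality and (7.7) with $r=1/x$:

$$|g(\theta_1)|\le(A+1)N^x\,N^{\vartheta(x-x^2)}\le\Gamma,$$

for suitable $L_o$ and $c_o$.

If $x<1/2$, use the Cauchy–Schwarz inequality and (7.7) with the integer $a\in[-A,0]$ nearest to the argument of $g$. For suitable $L_o$ and $c_o$, the subharmonic function $u(z):=L^{-1}\log|g(z\sqrt{2L})|$ then satisfies

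$$u\le(1+\epsilon')(\tfrac12+d^2)\qquad\text{for }\operatorname{Re}z\ge-R.$$

Hence $\tilde u:=(1-2\epsilon')u-\epsilon'\operatorname{Re}(z^2)$ is at most $\frac12+d^2-\epsilon'(\operatorname{Re}z)^2$ on this half-plane. It is nonpositive on $[-R,0]$, and it is less than $(\operatorname{Im}z)^2$ just to the right of the line $\operatorname{Re}z=-R$. So the function that equals $\max(\tilde u,(\operatorname{Im}z)^2)$ for $\operatorname{Re}z>-R$ and $(\operatorname{Im}z)^2$ elsewhere belongs to $\mathcal U$. Therefore

$$u(x)\le\frac{G(x)+\epsilon'x^2}{1-2\epsilon'}\le(1+\epsilon)G(x).$$

*Step 2.* Let $q_\theta:=dQ_\theta/dQ_\pi$. In $L^1(Q_\pi)$, consider the set $\mathcal K$ of functions

$$\int q_a\,\nu(da)+\Delta_1+\Delta_2,$$

where $\nu$ is a finitely supported signed measure on $[-A,0]$ with total variation $\|\nu\|\le1$, and where $\|\Delta_1\|_1\le1/N$ and $\|\Delta_2\|_2\le N^{-1/2}$. This set is convex and symmetric and has nonempty interior. Every $\psi$ in its polar set satisfies (7.8). By Step 1 and the Hahn–Banach theorem, $q_{\theta_1}\in2\Gamma\mathcal K$, so $wq_{\theta_1}\in2\eta\mathcal K$.

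In the resulting representation of $wq_{\theta_1}$, the number $\int(\Delta_1+\Delta_2)\,dQ_\pi$ has modulus at most $4\eta/\sqrt N$. Subtract it from $\Delta_2$ and add the same multiple of $\pi$ to $\nu$. Then $\nu$ has total mass $w$, and

$$\|\nu\|\le6\eta\le1/2,\qquad\|\Delta_1\|_1\le2\eta/N,\qquad\|\Delta_2\|_2\le6\eta/\sqrt N.$$

Define

$$\pi_0:=\nu_++(1-\|\nu_+\|)\pi,\qquad\pi_1:=w\delta_{\theta_1}+\nu_-+(1-\|\nu_+\|)\pi.$$

The densities $m_0,m_1$ of the two mixtures with respect to $Q_\pi$ are at least $1/2$, and $m_1-m_0=\Delta_1+\Delta_2$. Distinguishing whether or not $|\Delta_1|\ge|m_1-m_0|/2$ gives

$$(\sqrt{m_1}-\sqrt{m_0})^2\le\frac{(m_1-m_0)^2}{m_0+m_1}\le2|\Delta_1|+4\Delta_2^2.$$

The integral of the right-hand side is at most $(4\eta+144\eta^2)/N\le16\eta/N$. □

For product measures, the squared total variation distance is at most the sum of the squared Hellinger distances of the factors. Also, a test based on $n$ observations can be applied to a Poisson sample with mean size $(1+\epsilon)n$, except on an event of vanishing probability. We use both facts without further mention.

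### 7.4. Proofs for Section 4

**PROOF OF THEOREM 4.1(a).** It suffices to consider an arbitrary sequence $f_n\in\mathcal F(\mathcal C_n)$, and we may pass to subsequences.

*Reductions.* Theorem 4.1(a) of Dümbgen and Walther (2008) implies that $\mathcal D_o^+(\alpha/2)$ contains a subinterval of $I_i$ with probability tending to one if $x_i$ stays above a constant larger than 1. So assume $\max_ix_i\le1+\epsilon_o/2$. Replacing $x_i$ by $\min(x_i,1)$, we still have $W(\mathcal C_n,-\epsilon_o/2)\to\infty$.

In setting (ii), $\delta_i^{-\epsilon_oG(x_i)/4}\ge L_i^2$ eventually, because $G(x)\ge\sqrt x$. Since $\sum_kk^{-2}<\infty$, the terms with $\delta_i$ in a suitable range $(2^{-k-1},2^{-k}]$ make $W(\cdot,-\epsilon_o/4)$ diverge. Thus we may assume setting (i), with $\epsilon_o/4$ in place of $\epsilon_o$. The terms with $x_i<L_i^{-2}$ add up to at most $e^3$, and we discard them.

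Fix an $\epsilon\le\epsilon_o/120$ that occurs in the procedure. For each $i$ there is an $l$ with

$$(1-3\epsilon)n\delta_i\le m\le(1-2\epsilon)n\delta_i,$$

and only boundedly many values of $l$ are needed. We can therefore keep a subfamily with a common $l$ such that

$$N^{-1}\sum_iw_i\to\infty,\qquad\text{where }w_i:=\delta_i^{-(1-30\epsilon)G(x_i)}.\tag{7.9}$$

Uniformly in $i$, we have $L\ge L_i$ and $L/L_i\to1$. Moreover, $m/L^3\to\infty$ and $l\asymp L$. Hence the pair $(\epsilon,l)$ is eventually used, $t\to0$, $\alpha'\to0$ and $\alpha'\ge c/L^2$. By Proposition 3.2(iii), the threshold in step 3 is eventually at most $2N$.

*Irregular intervals.* Suppose that $\sup_u(u-F_I(u))>\epsilon$ for some $I=I_i$. Since $u-F_I(u)$ is concave, (2.1) shows that the relative positions $U$ of the observations in $I$ satisfy $\mathbb E\beta(U)\ge\epsilon$. The expected number of observations with $U\le\epsilon/4$ is at least

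$$nH(f,I)\sqrt{\delta_i}\,\epsilon^2/32\ge c\sqrt{m/L^3}\to\infty.$$

Let $\mathcal I_{jk}$ be spanned by the first and last observations in $I$. Its marks are at least $\beta(U)-2\min U$. So $T_{jk}\ge\epsilon(k-j)/3$ with probability tending to one, and $\mathcal I_{jk}$ satisfies (1.1). From now on we assume $\sup_u(u-F_{I_i}(u))\le\epsilon$ for all $i$.

*Good blocks.* Call a block $B$ *good* if $B\subset I_i$ and $|B|\ge(1-5\epsilon)|I_i|$ for some $i$. With probability $1-o(1)$, uniformly in $i$, the interval $I_i$ contains more than $m+m_o+1$ observations, and hence a block of one of the grids. By the Glivenko–Cantelli theorem within $I_i$, this block has mass at least $(1-4\epsilon)\delta_i$ with probability $1-o(1)$. By our assumption on $F_{I_i}$, it is then good.

By Markov's inequality, with probability tending to one, some grid has good blocks in intervals that carry a fraction $\epsilon/2$ of $\sum_iw_i$. For each of the at most $1/\epsilon$ grids, this event is determined by the endpoints of that grid. Condition on such endpoints and, as in (7.2), on first-stage marks with $|\hat v-v|\le t$.

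If the rescaled density of a block has slope at least $S$, then $\mu\ge S\int_0^1u\beta(u)\,du=S/6$. A good block in $I_i$ thus has

$$\mu\ge(1-5\epsilon)^2\frac{H(f,I_i)}{6\sqrt{\delta_i}}\ge(1-5\epsilon)^2x_i\sqrt{\frac{2L_i}{3n\delta_i}}.$$

The right-hand side tends to zero. By (2.1) and (7.2), $\theta\ge\sqrt\lambda\,\mu/\sqrt{1/3+2\mu+2t}$, and this bound increases with $\mu$. So eventually $\theta\ge(1-14\epsilon)x_i\sqrt{2L}$. Propositions 3.1(ii) and 3.2(ii) now give $g(\theta)\ge w_i/C_\epsilon$.

*Conclusion.* Consider the run from the first good block to the last. Suppose that one of its blocks has $\theta>2\sqrt{2L}$. Then $\mu>2\sqrt{2L/(3m)}$ in that block, because $\tau^2\ge\lambda/3$. By Chebyshev's inequality, given the endpoints, the block satisfies (1.1) with probability tending to one.

If no block of the run has such a large $\mu$, then Proposition 3.2(iii) applies throughout the run. As $g\ge0$ on $\mathbb R$, (7.9) shows that the sum of the $\hat g$ has a mean $\Sigma$ with $\Sigma/N\to\infty$. Its variance is at most $CN^{1-\epsilon/2}(N+\Sigma)=o(\Sigma^2)$. Hence the run is reported with probability tending to one. □

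**PROOF OF THEOREM 4.1(b).** The assumption forces $(1+\epsilon_o)\bar G(x_i)<1$ eventually, so the $x_i$ stay bounded away from 1. Let $\epsilon>0$ be small in terms of $\epsilon_o$, and use a Poisson sample with mean size $n':=(1+\epsilon)n$.

Round $\delta_i$ up to an integer power $\delta$ of $1-\epsilon$, and put $L:=\log(1/\delta)$. Round $\max((1+8\epsilon)x_i,L^{-2})$ up to an integer power $x\le1$ of $1-\epsilon$. Call $T=(\delta,x)$ the *type* of $i$. There are $O(\log L)$ types for each $\delta$. By Proposition 3.1(ii),

$$\Gamma_T:=e^{(1+\epsilon)LG(x)}\le C\delta_i^{-(1+\epsilon_o/2)G(x_i)}.$$

If $K_T\ge1$ indices have type $T$, put $w_T:=1/(12\Gamma_T)$ and provide

$$N_T:=\lceil(2K_T+L)/w_T\rceil$$

cells of mass $\delta$. We claim that the total mass satisfies

$$\sum_TN_T\,\delta\to0.\tag{7.10}$$

First, $\sum_TK_T\delta\Gamma_T\le CW(\mathcal C_n,\epsilon_o)\to0$. Next consider $L\delta\Gamma_T$, and let $i$ have type $T$. If $G(x_i)\ge1/4$, this quantity is at most a constant times the $i$th term of $W(\mathcal C_n,\epsilon_o)$. Otherwise it is at most $CL\sqrt\delta$, and these bounds sum to $o(1)$. This proves (7.10).

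Give the remaining mass to one cell with constant density. Arrange the cells as adjacent intervals starting at 0, with lengths such that the average density drops by a factor of 3 from each cell to the next. On a cell of type $(\delta,x)$, let the density be its average times

$$1+\theta b,\qquad b:=\sqrt{3/(n'\delta)}\ \beta(u),$$

where $u$ is the relative position in the cell. The cells give independent experiments as in Lemma 7.1, and $\|b\|_\infty\sqrt L\to0$ uniformly. Draw their parameters independently from the priors $\pi_0$, or from the priors $\pi_1$, with $w=w_T$. By (7.10), the total variation distance between the two mixtures tends to zero.

Under the priors $\pi_0$, we have $\theta\le0$ and $|\theta b|\le1/2$ in all cells, so the density is nonincreasing.

Under the priors $\pi_1$, a cell with $\theta=x\sqrt{2L}$ has $H=x\sqrt{24L/n'}$. For $i$ of its type, the leftmost subinterval with mass $\delta_i$ has relative length at least $1-\epsilon$. Its value of $H$ is therefore eventually at least

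$$(1-\epsilon)^2x\sqrt{24L/n'}\ge x_i\sqrt{24L_i/n}.$$

By Chernoff's inequality, there are fewer than $K_T$ such cells with probability at most $e^{-(2K_T+L)/8}\le\delta^{1/8}$. These bounds sum to $o(1)$, so the density belongs to $\mathcal F(\mathcal C_n)$ with probability tending to one. □

### 7.5. Proofs for Section 5

For $h=2^{-j}$ and $t\in h\mathbb Z\cap(0,1)$, consider the block $B=(t-h,t+h)$ and

$$\Delta_B:=\frac{F((t,t+h))-F((t-h,t))}{h}.$$

If $f$ is nonincreasing on $B$, then $\Delta_B\le0$. The following one-sided inequality reduces the distance from monotonicity to these local quantities.

**LEMMA 7.2.** *Let $f$ be Lipschitz and $J\subset[0,1]$ an interval. The $L_p(J)$-distance from $f$ to the nonincreasing functions is at most*

$$6\sum_h\Bigl(h\sum_{B\subset J,\ |B|=2h}(\Delta_B)_+^p\Bigr)^{1/p}.$$

**PROOF.** Note that $\Delta_B$ is the integral of $f'$ against the tent function of height 1 on $B$. For $a<b$ in $J$, let $\Phi_h$ be the sum of the tents of all blocks $B\subset[a,b]$ with length $2h$. Then $\Phi_1=0$, and $\Phi_h\to1_{(a,b)}$ boundedly.

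The function $\Phi_h-\Phi_{2h}$ is piecewise linear with nodes in $h\mathbb Z$. Its value at a node $t$ lies in $[0,1]$. That value is zero unless $(t-h,t+h)\subset[a,b]$ and $t$ is at distance less than $3h$ from $a$ or $b$. Telescoping gives

$$f(b)-f(a)\le R(a)+R(b),\qquad R(a):=\sum_h\ \sum_{B\subset J,\ |B|=2h,\ |t-a|<3h}(\Delta_B)_+,$$

where $t$ is the center of $B$. So the nonincreasing function $b\mapsto\inf_{a\le b}(f(a)+R(a))$ lies between $f-R$ and $f+R$. For each $h$, a point meets at most six terms, and a term is active on a set of length at most $6h$. This gives the stated bound for $\|R\|_p$. □

**PROOF OF THEOREM 5.1(a).** We construct claims of increase on intervals $J$. With probability tending to one, uniformly in $f$, they will have two properties:

- All claims are correct. This holds for arbitrary $f$ if $p\le2$, and for $f\in\mathcal H$ if $p>2$.
- If $f\in\mathcal H$ and no increase is claimed on $J$, then the distance in Lemma 7.2 is at most $C\rho_n$.

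*First stage.* Let $h_o:=(\log n/n)^{1/(2s+1)}$ and $e_h:=\sqrt{\log n/(nh)}$. Only levels $h\ge n^{-1/2}$ are used. Let $\hat F$ and $\hat\Delta_B$ be computed from half of the sample. From the other half, extract a Poisson sample with intensity $\lambda f$, where $\lambda:=n/4$.

Call $B$ *light* if $\hat F(B)\le3Mh$. By Bernstein's inequality, we may assume that every light block has $F(B)\le4Mh$ and $|\hat\Delta_B-\Delta_B|\le C_1e_h$, and that all blocks are light if $f\in\mathcal H$.

Uniformly over $\mathcal H$, the derivative $f'$ can be estimated with supremum error $O(h_o^{s-1})$. For instance, differentiate the projection estimator on polynomials of degree $\lceil s\rceil-1$ in cells of length about $h_o$, and use Taylor's formula and Bernstein's inequality. For $h<h_o$, let $\tilde\Delta_B$ be the integral of this estimate against the tent on $B$. For $h\ge h_o$, let $\tilde\Delta_B:=\hat\Delta_B$. Then for $f\in\mathcal H$ we may assume

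$$|\tilde\Delta_B-\Delta_B|\le a_h:=C_2h_o^s\min\bigl(h/h_o,\sqrt{h_o/h}\bigr)\le C_2e_h.$$

A light block is *positive* if $\tilde\Delta_B>2a_h$. It is *doubtful* if $|\tilde\Delta_B|\le2a_h$ and $|\hat\Delta_B|\le(C_1+3C_2)e_h$. For $f\in\mathcal H$, all other blocks have $\Delta_B<0$, and doubtful blocks have $|\Delta_B|\le3a_h$.

Condition on the first stage. We treat each level separately, and within a level we separate the blocks with even and odd $t/h$, so that the blocks under consideration are disjoint.

*Positive blocks.* If $p>2$, claim an increase on every interval that contains a positive block. This is correct for $f\in\mathcal H$.

If $p\le2$, let $\Delta_B'$ be the unbiased estimator of $\Delta_B$ from the Poisson sample. With sums taken over the positive blocks in $J$, put $w_J:=(\sum\tilde\Delta_B^2)^{1/2}$. There are at most $n$ different sums. By Bernstein's inequality, we may assume that

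$$\Bigl|\sum\tilde\Delta_B(\Delta'_B-\Delta_B)\Bigr|\le C_3e_hw_J\qquad\text{for all }J.$$

Claim an increase on $J$ if $\sum\tilde\Delta_B\Delta'_B>C_3e_hw_J$. This is correct for every $f$. If $f\in\mathcal H$ and no claim is made, then $\tilde\Delta_B/2\le\Delta_B\le3\tilde\Delta_B/2$ gives $w_J\le4C_3e_h$ and

$$\Bigl(h\sum\Delta_B^2\Bigr)^{1/2}\le6C_3\sqrt{\log n/n}.$$

As $p\le2$, the positive blocks of all levels contribute $o(\rho_n)$ to the bound in Lemma 7.2.

*Doubtful blocks.* Outside the window $h_o/\log^2n\le h\le h_o\log^4n$, these contribute at most $C\sum a_h=O(\rho_n)$. Inside the window, put $\tau:=\sqrt{4M\lambda h}$. Mark the Poisson points in the right and left halves of $B$ with $1/\tau$ and $-1/\tau$. For every $f$, Proposition 2.1 applies with $\theta=\lambda h\Delta_B/\tau$, and $|\theta|\le C\sqrt{\log n}$. Let

$$g(\theta):=\mathrm{Ch}_D(1+2\theta/A),\qquad A:=3\lambda ha_h/\tau\asymp\sqrt{\log n}\,\min\bigl(1,(h/h_o)^{3/2}\bigr),$$

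where $\mathrm{Ch}_D$ is the Chebyshev polynomial of odd degree $D\le\log n$. Since $|\mathrm{Ch}_D(z)|\le(1+2|z|)^D$ and $\mathbb E|Z|^{2D}=D!$,

$$\mathbb E\hat g^2\le(2+h_o/h)^{CD}.$$

Take for $D=D_h$ the largest odd integer below $c\log n/\log(2+h_o/h)$, with $c$ so small that this bound is at most $h^{-1/2}$. By (2.2), we may assume that for all $J$ the sum of $\hat g$ over the doubtful blocks in $J$ is within $1/h$ of its mean.

Claim an increase on $J$ if this sum exceeds $2/h$. This is correct, because $g\le1$ on $\mathbb R_-$.

Now let $f\in\mathcal H$, and suppose that no claim is made. Since $g\ge-1$ on $[-A,\infty)$, the sum of $g(\theta)$ over the doubtful blocks in $J$ with $\Delta_B>0$ is at most $4/h$. For $y\ge0$ we have

$$\mathrm{Ch}_D(1+2y)=\sum_{k=0}^D\frac{(4y)^k}{(2k)!}\prod_{j<k}(D^2-j^2).$$

The terms $k=0$ and $k=\lceil p\rceil$ show that this is at least $c_p(D^2y)^p$ for $D\ge2\lceil p\rceil$. With $y=\Delta_B/(3a_h)$, we find that level $h$ contributes at most $Ca_h/D_h^2$. Finally,

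$$\sum_h\frac{a_h}{D_h^2}\le\frac{Ch_o^s}{\log^2n}\sum_h\min\bigl(h/h_o,\sqrt{h_o/h}\bigr)\log^2(2+h_o/h)\le C\rho_n.$$

The unused levels $h<n^{-1/2}$ contribute $O(n^{-1/2})$, since $|\Delta_B|\le Mh$. This establishes both properties. Claims of decrease are constructed symmetrically.

*The test.* Reject if there are consecutive intervals $J_1,\dots,J_q$ such that a claim on $J_i$ contradicts the direction of the $i$th piece in $\mathcal M_q$. If $f\in\mathcal M_q$ and all claims are correct, induction shows that $J_i$ extends beyond the $i$th piece of $f$. This is impossible for $i=q$. So the level is at most $\alpha$ for all $n\ge n_o(s,M,\alpha)$. For smaller $n$, we never reject.

For the power, put $t_0:=0$. Let $t_i\le1$ be maximal such that, on $[t_{i-1},t_i]$, $f$ is within $2C\rho_n$ of a function with the $i$th direction. This distance is continuous in $t_i$. If $d_p(f,\mathcal M_q)>2qC\rho_n$, then $t_q<1$ and all $q$ distances equal $2C\rho_n$. By the second property, the test rejects. □

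**PROOF OF THEOREM 5.1(b).** Choose a smooth 1-periodic function $\varphi$ with values in $[0,1]$ that equals 0 on $[0,\frac14]$ and 1 on $[\frac12,\frac34]$. Choose a smooth function $\chi$ supported in $(0,1)$ such that $\int\chi=0$, $\chi'\ge0$ outside $[\frac12,\frac34]$ and $\chi'=1$ on some subinterval of $[0,\frac14]$.

Let $1/h$ be an integer with $h\sim C_1h_o$. Let $f_0$ be the density with $f_0'(t)=-ah^{s-1}\varphi(t/h)$, and put

$$f(t):=f_0(t)+\sigma\sum_{i=0}^{1/h-1}\theta_i\,\chi(t/h-i),\qquad\sigma:=\Bigl(4nh\int\chi^2\Bigr)^{-1/2}.$$

For small $a$ we have $f_0\ge1/2$. With a Poisson sample of mean size $2n$, each cell is then an experiment as in Lemma 7.1, with $d\Lambda=2nf_0\,dt$ and $b=\sigma\chi(t/h-i)/f_0$.

Apply the lemma with $\epsilon=1/2$, $L=2\log(1/h)$, $x=L^{-2}$ and $w=e^{-5}/12$. This is allowed because $LG(x)\le3$. The squared Hellinger distances sum to $O(h)$.

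For small $a$, and then large $C_1$, we have $A\sigma\|\chi'\|_\infty\le ah^s/2$, and all densities with $\max_i|\theta_i|\le A$ belong to $\mathcal H$. They are nonincreasing if all $\theta_i\le0$.

In a cell with $\theta_i=\sqrt{2L}/L^2$, the density rises with slope at least $c\rho_n/h$ on one fixed fraction of the cell. It falls at least as steeply on another. Any function that is monotone on this cell is therefore at $L_1$-distance at least $c\rho_nh$ from $f$ there.

Under the priors $\pi_1$, there are at least $w/(2h)$ such cells with probability tending to one. A member of $\mathcal M_q$ is monotone on all but $q$ of them. Thus $d_p(f,\mathcal M_q)\ge d_1(f,\mathcal M_q)\ge c\rho_n$. □

### 7.6. Proof of Theorem 6.1

Let $L:=\log N$, and let $\epsilon>0$ be small. Note that $\gamma L\to\infty$.

(a) For $X\sim\mathcal N(\theta,1)$, the function $\Pi(\zeta):=e^{\zeta X-\zeta^2/2}$ has mean $e^{\zeta\theta}$ and satisfies (7.1) with $\sigma=1$. The proof of Proposition 2.1 therefore applies to $\hat g:=\mathbb E(g(X+iY)\mid X)$, where $Y$ is an independent standard Gaussian variable.

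Take $g=g_{\epsilon,L}$ and $V$ as in Section 3. Reject if

$$\max_iX_i>\sqrt{2\log(2N/\alpha)}\qquad\text{or}\qquad\sum_i\hat g_i>N+\sqrt{2NV/\alpha}.$$

This test has level $\alpha$. If some $\theta_i$ exceeds $2\sqrt{2L}$, the first rule rejects with probability tending to one. Otherwise the sum has a mean $\Sigma$ with $\Sigma/N\ge c\,e^{L((1-\epsilon)G(x)-\gamma)}\to\infty$ and variance $o(\Sigma^2)$, so the second rule does.

(b) Apply Lemma 7.1 with $w:=N^{-(1-\epsilon)\gamma}$. Then $\eta\to0$, so the two product mixtures are asymptotically indistinguishable. Since $Nw/K\to\infty$, the prior $\pi_1^{\otimes N}$ concentrates on the alternative.

(c) Let $w:=N^{-(2x-x^2)}$ and $\theta_1:=x\sqrt{2L}$. Independently, let each mean equal $\theta_1$ with probability $w$ and $-N$ otherwise. Since $Nw/K\to\infty$, this prior concentrates on the alternative.

On $(-\infty,\sqrt{2L}]$, the density of $\mathcal N(0,1)$ is at least $w$ times that of $\mathcal N(\theta_1,1)$. Moreover, $w\,\mathbb P(\mathcal N(\theta_1,1)>\sqrt{2L})=o(1/N)$. Hence the data can be coupled with a standard Gaussian vector that dominates them in every coordinate, with probability tending to one. A monotone level $\alpha$ test thus has average power at most $\alpha+o(1)$. □

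## REFERENCES

Blanchard, G., Carpentier, A. and Gutzeit, M. (2018). Minimax Euclidean separation rates for testing convex hypotheses in $\mathbb R^d$. *Electron. J. Stat.* **12** 3713–3735.

Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39** 1012–1041.

Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* **49** 272–294.

Chaudhuri, P. and Marron, J. S. (1999). SiZer for exploration of structures in curves. *J. Amer. Statist. Assoc.* **94** 807–823.

Demailly, J.-P. (1992). Regularization of closed positive currents and intersection theory. *J. Algebraic Geom.* **1** 361–409.

Donoho, D. L. (1988). One-sided inference about functionals of a density. *Ann. Statist.* **16** 1390–1420.

Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. *Ann. Statist.* **32** 962–994.

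Dümbgen, L. and Spokoiny, V. G. (2001). Multiscale testing of qualitative hypotheses. *Ann. Statist.* **29** 124–152.

Dümbgen, L. and Walther, G. (2008). Multiscale inference about a density. *Ann. Statist.* **36** 1758–1785.

Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. *Probab. Theory Related Fields* **177** 1243–1294.

Hartigan, J. A. and Hartigan, P. M. (1985). The dip test of unimodality. *Ann. Statist.* **13** 70–84.

Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. *Math. Methods Statist.* **6** 47–69.

Juditsky, A. and Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity. *Ann. Statist.* **30** 498–527.

Kania, L., Manole, T., Wasserman, L. and Balakrishnan, S. (2025). Testing imprecise hypotheses. arXiv:2510.20717.

Kou, J. and Walther, G. (2022). Large-scale inference with block structure. *Ann. Statist.* **50** 1541–1572.

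Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113** 221–253.

Ohsawa, T. and Takegoshi, K. (1987). On the extension of $L^2$ holomorphic functions. *Math. Z.* **195** 197–204.

Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

Ransford, T. (1995). *Potential Theory in the Complex Plane.* Cambridge Univ. Press.

Rufibach, K. and Walther, G. (2010). The block criterion for multiscale inference about a density, with applications to other multiscale problems. *J. Comput. Graph. Statist.* **19** 175–190.

Schmidt-Hieber, J., Munk, A. and Dümbgen, L. (2013). Multiscale methods for shape constraints in deconvolution: Confidence statements for qualitative features. *Ann. Statist.* **41** 1299–1328.

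Silverman, B. W. (1981). Using kernel density estimates to investigate multimodality. *J. Roy. Statist. Soc. Ser. B* **43** 97–99.

Zhao, Q., Small, D. S. and Su, W. (2019). Multiple testing when many $p$-values are uniformly conservative, with application to testing qualitative interaction in educational interventions. *J. Amer. Statist. Assoc.* **114** 1291–1304.
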